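# Global rigidity under vertex splitting: recovering frameworks from contact loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is globally rigid in $\mathbb R^d$ if the lengths of its edges determine a generic placement of its vertices up to congruence. Cheung, Connelly and Whiteley conjectured that $d$-dimensional vertex splitting preserves this property whenever both new vertices have degree at least $d+1$. We prove the conjecture in every dimension. We also prove the analogous result for diamond splitting, and show that the split graph is infinitesimally rigid even when the two new vertices coincide.

We treat global rigidity as the recovery of an $\mathrm O(d)$-orbit from quadratic invariants, and extend the Hessian test for generic unique recovery to cases where the test fails. If the Hessians are not all zero and their common kernel is too large by $e$ dimensions, then every solution agrees with the signal in all but $e$ coordinates, after orthogonal changes of frame. In particular, for $(d+1)$-connected graphs, the rank required by Connelly's stress matrix criterion can be lowered by one.

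## 1 Introduction

Let $G=(V,E)$ be a finite simple graph and let $p:V\to\mathbb R^d$. The pair $(G,p)$ is a *framework*. It is *generic* if the coordinates of $p$ are algebraically independent over $\mathbb Q$. Suppose that we observe
$$\|p(i)-p(j)\|^2,\qquad ij\in E. \tag{1}$$
These numbers depend only on the orbit of $p$ under the Euclidean group. The graph is *globally rigid* in $\mathbb R^d$ if they determine that orbit for every generic $p$.

Let $v_0$ be a vertex of a graph $H$, and partition its neighbors into sets $A,B,C$ with $|C|=d-1$. The corresponding *vertex split* replaces $v_0$ by two adjacent vertices $u,v$, and joins $u$ to $A\cup C$ and $v$ to $B\cup C$. The split is *nontrivial* if $A$ and $B$ are nonempty, that is, if $u$ and $v$ have degree at least $d+1$.

The simplest obstruction to global rigidity is a separating set of $d$ vertices, since one side can be reflected in the hyperplane they span. A nontrivial split never creates this obstruction.

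**Proposition 1.1.** *A nontrivial vertex split $G$ of a $(d+1)$-connected graph $H$ is $(d+1)$-connected.*

*Proof.* Let $X\subset V(G)$ with $|X|\le d$. If $X$ contains both $u$ and $v$, then $G-X$ is $H$ with fewer than $d$ vertices deleted. If it contains neither, contracting $uv$ in $G-X$ gives $H-X$. In both cases $G-X$ is connected. If, say, $u\in X$ and $v\notin X$, then $G-X-v$ is $H$ with at most $d$ vertices deleted, so it is connected. The vertex $v$ has a neighbor in it because $\deg v>|X|$. ∎

For $d\ge3$ the full list of obstructions is not known, so Proposition 1.1 does not answer the following question.

**Question 1.2.** Does every nontrivial vertex split preserve global rigidity in $\mathbb R^d$?

Cheung and Whiteley [3] and Connelly and Whiteley [8] conjectured that it does. Vertex splitting reverses the contraction of an edge, so it is the natural inductive step for triangulated surfaces and manifolds. Whiteley [21] proved the corresponding statement for rigidity in 1990.

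We answer Question 1.2 affirmatively. Our starting point is the approach to orbit recovery of Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein [2], who certify uniqueness by bounding a contact locus with a Hessian. The argument has two parts: **(a)** a vertex split can make the Hessian test fail by at most one dimension; and **(b)** a failure by one dimension permits only a folding of a single coordinate, which connectivity excludes. Part **(b)** comes from a general theorem on quadratic invariants, which is the main technical contribution.

### 1.1 Recovery criteria and main results

In the terminology of [2], rigidity is *generic list recovery* from the invariants (1), and global rigidity is *generic unique recovery*. The first is decided by the rank of a Jacobian, the rigidity matrix. The second is decided by the rank of a Hessian, the stress matrix. Our results hold for every $d\ge1$.

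- **Vertex splitting.** Every nontrivial vertex split of a globally rigid graph is globally rigid (Corollary 4.2).
- **A weaker rank test.** A $(d+1)$-connected graph on $n\ge d+3$ vertices is globally rigid if a generic framework has a stress matrix of rank at least $n-d-2$ (Theorem 3.6). Connelly's test [6] requires rank $n-d-1$.
- **The size of the ambiguity.** For an arbitrary space of quadratic $\mathrm O(d)$-invariants with a nonzero stress matrix, the amount by which the Hessian test fails bounds the number of coordinates in which a solution can differ from a generic signal (Theorem 3.3).

### 1.2 Extensions to the vertex splitting problem

The same method gives three further results.

1. **Diamond splitting.** This variant, also called spider splitting, takes $|C|=d$ and omits the edge $uv$. It preserves global rigidity exactly when the resulting graph is $(d+1)$-connected (Theorem 4.1).
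2. **Coincident realizations.** After a nontrivial vertex split of a globally rigid graph, we may delete $uv$ and place $u$ and $v$ at the same point, and the framework is still infinitesimally rigid (Theorem 4.4). Consequently every globally rigid graph on at least $d+2$ vertices has a nondegenerate stress (Corollary 4.5).
3. **Edges in cliques.** An edge of a copy of $K_{d+2}$ can be deleted from a globally rigid graph without losing global rigidity, unless $(d+1)$-connectivity is lost (Corollary 4.6).

### 1.3 Relation to prior art in rigidity theory

For $d=1$ global rigidity is 2-connectivity, and Proposition 1.1 answers Question 1.2. Jordán and Szabadka [17] settled the case $d=2$, using the characterization of global rigidity in the plane by Jackson and Jordán [16]. That characterization does not extend to $d\ge3$, as Connelly's example $K_{5,5}$ shows [5].

Two partial results hold in all dimensions. Jordán and Tanigawa [18] introduced nondegenerate stresses, and used them to handle sequences of splits that start from a globally rigid graph of maximum degree at most $d+2$. Connelly [7] and Cruickshank, Jackson and Tanigawa [9] showed that a split preserves global rigidity *provided* that the split graph has an infinitesimally rigid realization with $u$ and $v$ coincident. Verifying that proviso for special families is a main step in the work on braced triangulations [9] and triangulated manifolds [10]. Theorem 4.4 shows that it always holds. We know of no earlier proof of the full conjecture for any $d\ge3$.

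### 1.4 Relation to orbit recovery

The Hessian test in [2] adapts a test of Chiantini, Ottaviani and Vannieuwenhoven [4] for tensor decompositions. It rests on one observation: a hyperplane tangent at the summands of a generic sum is also tangent at the summands of any competing decomposition. All competitors therefore lie in a *contact locus*, which a Hessian controls.

The observations (1) are a sum of $d$ terms, one for each coordinate, so the observation applies to them. In this setting it is the stress criterion of Connelly [6], whose converse is due to Gortler, Healy and Thurston [13]. Both predate [2], and the link between stresses and contact loci is developed in [12, 13, 20].

The new step is to differentiate once more. The difference of two solutions is a quadratic relation on the contact locus. This relation must persist when the generic signal moves, and that restricts it severely.

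Three supporting arguments have earlier sources. Lemma 6.1 is an infinitesimal form of the linearity of fibers of the Gauss map, which is used in [13]. The limit in Lemma 4.3 is Whiteley's [21]. Lemma 3.5 is a form of the theorem that the vertical connectivity of a graphic matroid equals the vertex connectivity of the graph [11, 15, 19]. We include proofs of all three.

### Organization of the paper

Section 2 states the problem and generalizes it to arbitrary quadratic invariants. Section 3 gives the criteria for recovery, and Section 4 applies them to graph operations. Section 5 lists open questions. Sections 6 and 7 contain the deferred proofs.

## 2 Frameworks and quadratic invariants

### 2.1 Basic problem statement

**Problem 2.1 (framework recovery).** Given $G$ and the values (1) for an unknown generic $p$, determine $p$ up to congruence.

Write $n=|V|$, and assume $n\ge d+1$. The *rigidity matrix* of $(G,p)$ has one row for each edge $ij$. This row contains $p(i)-p(j)$ in the $d$ columns of $i$, contains $p(j)-p(i)$ in the columns of $j$, and is zero elsewhere.

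Vectors in the kernel are *infinitesimal motions*. If $p$ affinely spans $\mathbb R^d$, translations and rotations give a space of *trivial* motions of dimension $\binom{d+1}2$. The framework is *infinitesimally rigid* if it has no other motions. The graph is *rigid* if its generic frameworks are infinitesimally rigid [1].

Vectors $\omega$ in the left kernel are *stresses*. The *stress matrix* of $\omega$ is the bilinear form
$$\Omega_\omega(x,y)=\sum_{ij\in E}\omega_{ij}\,(x(i)-x(j))\,(y(i)-y(j)),\qquad x,y\in\mathbb R^V .$$

We use the following two published results.

**Theorem 2.2.** *Let $G$ be globally rigid in $\mathbb R^d$, with $n\ge d+2$ vertices.*

1. *(Hendrickson [14].) The graph $G$ is $(d+1)$-connected, and it remains rigid after the deletion of any edge.*
2. *(Gortler, Healy and Thurston [13].) Every generic framework of $G$ has a stress matrix of rank $n-d-1$.*

### 2.2 General problem statement

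Let $F=\mathbb R^r$ with $r\ge d$. We write $xy\in\operatorname{Sym}^2F$ for the symmetric product of $x,y\in F$. For subspaces $X,Y\subseteq F$, we write $XY$ for the span of the products of their elements.

**Problem 2.3 (recovery from quadratic invariants).** Let $E$ be a finite set and let $\mu:\operatorname{Sym}^2F\to\mathbb R^E$ be a linear map with rational coefficients. The group $\mathrm O(d)$ acts on signals $p=(p_1,\dots,p_d)\in F^d$. We observe
$$\Phi(p)=\mu(p_1^2+\dots+p_d^2)$$
for an unknown generic $p$. The goal is to determine the orbit of $p$.

To obtain Problem 2.1, let $F$ be the space of functions on $V$ modulo constants, so that $r=n-1$. Let $p_1,\dots,p_d$ be the coordinate functions of the framework, and set
$$\mu(xy)_{ij}=(x(i)-x(j))\,(y(i)-y(j)).$$

**Definition 2.4 (contact space).** For $p\in F^d$, let $P=\operatorname{span}(p_1,\dots,p_d)$. The image of the differential of $\Phi$ at $p$ is $\mu(PF)$. The *stress space* is $S(p)=\mu(PF)^\perp$. For $\omega\in S(p)$ put $\Omega_\omega(x,y)=\langle\omega,\mu(xy)\rangle$. The *contact space* is
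$$K(p)=\bigcap_{\omega\in S(p)}\ker\Omega_\omega=\{x\in F:\ \mu(xF)\subseteq\mu(PF)\}.$$

Thus $2\Omega_\omega$ is the Hessian of $x\mapsto\langle\omega,\mu(x^2)\rangle$, and $K(p)$ is the contact locus for the parametrization $x\mapsto\mu(x^2)$. For a graph, $K(p)$ is the shared stress kernel of [13], modulo constants. It always contains $P$.

**Definition 2.5 (excess).** The *excess* is $e=\dim K(p)-d$, for generic $p$. For a graph we denote it by $e(G)$.

The excess is computed by linear algebra over the field $\mathbb Q(p)$, so it is the same for all generic $p$. By Theorem 2.2, a globally rigid graph on at least $d+2$ vertices has excess zero.

## 3 Algebraic and combinatorial criteria

### 3.1 Geometric setup

**Setup 3.1.** Suppose that a semialgebraic set defined over $\mathbb Q$ contains a generic point. Then it contains a neighborhood of that point, because its boundary lies in a hypersurface defined over $\mathbb Q$. Hence the spaces $S(p)$, $K(p)$ and
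$$I(p)=\ker\mu\cap K(p)K(p)$$
have constant dimension near a generic $p$. Each in turn is the kernel of a smoothly varying linear map of constant rank. They therefore form smooth vector bundles near $p$, and each of their elements extends to a smooth local section.

The following proposition is the observation behind the Hessian test [2, 4, 6].

**Proposition 3.2.** *If $p$ is generic and $\Phi(q)=\Phi(p)$, then $q_1,\dots,q_d\in K(p)$.*

*Proof.* Let $M$ be the complex Zariski closure of the image of $\Phi$. It is irreducible and defined over $\mathbb Q$. Since $p$ is generic, $\Phi(p)$ is a smooth point of $M$, and the differential at $p$ maps onto the tangent space there. The differential at $q$ maps into the same tangent space. Hence $\mu(q_aF)\subseteq\mu(PF)$ for each $a$. ∎

### 3.2 The size of the ambiguity

**Theorem 3.3.** *In Problem 2.3, let $p$ be generic, suppose that $K(p)\neq F$, and let $e$ be the excess. If $\Phi(q)=\Phi(p)$, then there are $g,h\in\mathrm O(d)$ such that*
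$$(g\cdot p)_a=(h\cdot q)_a\qquad\text{for all } a \text{ with } e<a\le d.$$

The proof is in Section 6.1. The theorem does not assume generic list recovery. The hypothesis $K(p)\ne F$ says that some stress matrix is nonzero. It cannot be dropped, as one sees by taking $\mu=0$ and $r=d$.

**Remark 3.4.** The bound is sharp for each value $j\in\{1,\dots,d\}$ of the excess. Glue two copies of $K_{d+2}$ along $d+1-j$ vertices. A function in the contact space is an affine function of $p$ on each copy, so $e\le j$. The shared vertices span an affine subspace of codimension $j$. Negating the normal directions on one copy gives a framework $q$ with the same edge lengths. In any frames, $p$ and $q$ have at most $d-j$ coordinates in common. Theorem 3.3 then forces $e=j$.

### 3.3 Generic unique recovery

When $e=1$, Theorem 3.3 leaves only a one-dimensional ambiguity. For graphs it is controlled by the next lemma, which is proved in Section 6.2.

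**Lemma 3.5.** *Let $G$ be $(d+1)$-connected, and let $\alpha,\beta\in F$ be nonzero with $\mu(\alpha\beta)=0$. Then $\alpha$ and $\beta$ lie in a common subspace of $F$ that is defined over $\mathbb Q$ and has codimension at least $d$.*

**Theorem 3.6.** *Let $G$ be a $(d+1)$-connected graph on $n\ge d+3$ vertices. If $e(G)\le1$, then $G$ is globally rigid in $\mathbb R^d$. In particular, this holds if a generic framework of $G$ has a stress matrix of rank at least $n-d-2$.*

*Proof.* Let $p$ be generic and let $\Phi(q)=\Phi(p)$. We have $\dim K(p)\le d+1<n-1$, so Theorem 3.3 applies. It gives $g,h\in\mathrm O(d)$ such that $g\cdot p$ and $h\cdot q$ agree, except possibly in their first coordinates $x$ and $x'$. Here $0\ne x\in P$, and
$$\mu\big((x-x')(x+x')\big)=\Phi(p)-\Phi(q)=0 .$$

Suppose that $x'\ne\pm x$. By Lemma 3.5, $x$ lies in a rational subspace $W$ of codimension at least $d$. Since $p$ is generic, $p_1,\dots,p_d$ are linearly independent modulo $W$. So $P\cap W=0$, a contradiction. Hence $x'=\pm x$, and $q$ is congruent to $p$.

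For the last assertion, a stress matrix of rank at least $n-d-2$ has a kernel of dimension at most $d+1$ in $F$. ∎

Together with Theorem 2.2, this shows that no $(d+1)$-connected graph on at least $d+3$ vertices has excess exactly one.

## 4 Applications

### 4.1 Vertex splitting and diamond splitting

For vertices $u,v$ of $G$, let $G/uv$ be the simple graph obtained by identifying them. One statement covers both kinds of splitting.

**Theorem 4.1.** *Let $G$ be a graph on at least $d+2$ vertices. Let $u,v$ be vertices that either are adjacent and have at least $d-1$ common neighbors, or have at least $d$ common neighbors. Suppose that $G/uv$ is globally rigid in $\mathbb R^d$. Then $G$ is globally rigid in $\mathbb R^d$ if and only if it is $(d+1)$-connected.*

**Corollary 4.2 (the vertex splitting conjecture).** *Every nontrivial vertex split of a graph that is globally rigid in $\mathbb R^d$ is globally rigid in $\mathbb R^d$.*

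Both follow from Theorem 3.6 and the next estimate, which is proved in Section 7.1.

**Lemma 4.3.** *Let $u,v$ satisfy the condition on common neighbors in Theorem 4.1. If $H=G/uv$ is rigid in $\mathbb R^d$ and has at least $d+2$ vertices, then $e(G)\le e(H)+1$.*

*Proof of Theorem 4.1.* Necessity is part of Theorem 2.2. Conversely, let $G$ be $(d+1)$-connected. If it has $d+2$ vertices, then it is complete and hence globally rigid. Otherwise $H=G/uv$ has at least $d+2$ vertices, so it is rigid and $e(H)=0$ by Theorem 2.2. Lemma 4.3 gives $e(G)\le1$, and Theorem 3.6 applies. ∎

*Proof of Corollary 4.2.* The vertex being split has degree at least $d+1$, so the original graph has at least $d+2$ vertices. It is $(d+1)$-connected by Theorem 2.2. Now apply Proposition 1.1 and Theorem 4.1. ∎

### 4.2 Coincident realizations

**Theorem 4.4.** *Let $H$ be globally rigid in $\mathbb R^d$, and let $G$ be a nontrivial vertex split of $H$ at $v_0$. Let $(H,p)$ be generic, and set $p(u)=p(v)=p(v_0)$. Then $(G-uv,p)$ is infinitesimally rigid.*

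The proof, in Section 7.2, uses the same differentiation argument as Theorem 3.3 but does not depend on that theorem. With the result of [7, 9] recalled in Section 1.3, it gives a second proof of Corollary 4.2.

Following [18], call a stress $\omega$ *nondegenerate* if
$$\sum_{x\in X}\omega_{v_0x}\,(p(x)-p(v_0))\ne0 \tag{2}$$
for every vertex $v_0$ and every nonempty proper subset $X$ of its neighbors.

**Corollary 4.5.** *Let $H$ be globally rigid in $\mathbb R^d$, with $n\ge d+2$ vertices. Every generic framework $(H,p)$ has a nondegenerate stress whose stress matrix has rank $n-d-1$.*

*Proof.* We impose finitely many Zariski-open conditions on the stress space, so it suffices to satisfy each one separately. The rank condition can be satisfied by Theorem 2.2.

Fix $v_0$ and $X$, and let $Y$ be the set of remaining neighbors. By equilibrium, the sums (2) for $X$ and for $Y$ are opposite. If $|Y|<d$, the vectors $p(y)-p(v_0)$, $y\in Y$, are linearly independent. Every edge carries a nonzero value of some stress, by Theorem 2.2, so (2) can be satisfied.

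If $|Y|\ge d$, split $v_0$ with $A=X$ and $B\cup C=Y$. Suppose that the sum (2) vanishes for every stress of $(H,p)$. Each such stress then becomes a stress of $(G-uv,p)$ when its values on the edges $v_0c$, $c\in C$, are placed on the edges $vc$. But $G-uv$ has $d-1$ more edges than $H$, and by Theorem 4.4 its rigidity matrix has rank larger by $d$. Its stress space is therefore smaller than that of $H$, a contradiction. ∎

### 4.3 Deleting an edge of a clique

**Corollary 4.6.** *Let $G$ be globally rigid in $\mathbb R^d$, and let $ij$ be an edge of a copy of $K_{d+2}$ in $G$. Then $G-ij$ is globally rigid in $\mathbb R^d$ if and only if it is $(d+1)$-connected.*

*Proof.* Necessity is part of Theorem 2.2. Suppose that $G-ij$ is $(d+1)$-connected. It is not complete, so it has at least $d+3$ vertices.

Let $p$ be generic, and let $\lambda$ be an affine dependence among the $d+2$ points of the clique. All its entries are nonzero. The weights $-\lambda_a\lambda_b$ on the edges $ab$ of the clique form a stress with stress matrix $\lambda\lambda^\top$. This stress and the stresses of $G-ij$ span the stress space of $G$. Hence the contact space of $G$ is the intersection of that of $G-ij$ with a hyperplane. So $e(G-ij)\le e(G)+1=1$, and Theorem 3.6 applies. ∎

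## 5 Open questions

1. What is the smallest excess of a graph that satisfies both of Hendrickson's conditions in Theorem 2.2 but is not globally rigid? It is at least 2 by Theorem 3.6. In $\mathbb R^3$ the graph $K_{5,5}$ has excess 4.
2. Theorem 3.3 applies to positive semidefinite matrix completion, where $\mu$ records some entries of a Gram matrix. Which combinatorial condition should replace Lemma 3.5 there?
3. Our proof uses that the contact locus is a linear subspace of $F$. Is there an analogue of Theorem 3.3 for invariants of higher degree, such as those of the mixtures studied in [2]?

## 6 Proofs for Section 3: recovery criteria

### 6.1 Differentiating the contact space

Fix a generic $p$ and write $K=K(p)$. A dot denotes the derivative at $t=0$ along a line $p+tw$, where $w=(w_1,\dots,w_d)\in F^d$. Smooth sections are supplied by Setup 3.1.

**Lemma 6.1.** *Let $y_1,\dots,y_d\in F$. If $\mu\big(\sum_ap_ay_a\big)\in\mu(KK)$, then every $y_a$ lies in $K$.*

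*Proof.* Fix $\omega\in S(p)$ and $w\in F^d$, and extend $\omega$ to a smooth section of $S$. Given $x,x'\in K$, extend them to smooth sections of the contact spaces. The function $\langle\omega,\mu(xx')\rangle$ vanishes identically, so
$$\langle\dot\omega,\mu(xx')\rangle=-\Omega_\omega(\dot x,x')-\Omega_\omega(x,\dot x')=0 .$$
Thus $\dot\omega$ is orthogonal to $\mu(KK)$.

With the $y_a$ held fixed, the function $\langle\omega,\mu(\sum_ap_ay_a)\rangle$ also vanishes identically. Differentiating it gives
$$\sum_a\Omega_\omega(w_a,y_a)=-\Big\langle\dot\omega,\ \mu\Big(\sum_ap_ay_a\Big)\Big\rangle=0 .$$
Since $w$ and $\omega$ are arbitrary, each $y_a$ lies in $K$. ∎

We regard $Q\in\operatorname{Sym}^2F$ also as a symmetric linear map $F^*\to F$. Suppose that $Q=\sum_{i,l}b_{il}x_ix_l$, with $(b_{il})$ symmetric and the $x_i$ linearly independent. Then $\operatorname{im}Q$ is spanned by the vectors $\sum_lb_{il}x_l$.

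**Proposition 6.2.** *If $K\ne F$, then $\dim(P\cap\operatorname{im}Q)\le e$ for every $Q\in I(p)$.*

*Proof.* Put $f=\dim(F/K)\ge1$ and $\rho=\dim(P\cap\operatorname{im}Q)$. Near $p$, choose a smooth frame $x_1,\dots,x_{d+e}$ of the contact spaces with $x_a=p_a$ for $a\le d$. Extend $Q$ to a smooth section of $I$, and write
$$Q=\sum_{i,l}b_{il}\,x_ix_l$$
with $(b_{il})$ smooth and symmetric. For a direction $w\in F^d$ define
$$y_i(w)=\sum_lb_{il}\,\dot x_l\in F,\qquad 1\le i\le d+e .$$
These vectors depend linearly on $w$. We estimate in two ways the rank of the linear map
$$L:F^d\to(F/K)^{d+e},\qquad L(w)=(y_i(w)\bmod K)_i .$$

*Upper bound.* Differentiating the identity $\mu(Q)=0$ gives
$$2\,\mu\Big(\sum_ix_i\,y_i(w)\Big)=-\mu\Big(\sum_{i,l}\dot b_{il}\,x_ix_l\Big)\in\mu(KK).$$
Suppose that $y_i(w)\in K$ for all $i>d$. Then $\mu\big(\sum_{a\le d}p_ay_a(w)\big)\in\mu(KK)$, so Lemma 6.1 gives $L(w)=0$. Thus projection onto the last $e$ components is injective on the image of $L$. Hence $\operatorname{rank}L\le ef$.

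*Lower bound.* Let $\sum_{a\le d}\gamma_ap_a$ be an element of $P\cap\operatorname{im}Q$. Then $(\gamma_1,\dots,\gamma_d,0,\dots,0)$ is a linear combination of the rows of $(b_{il})$ at $p$. The same combination of the vectors $y_i(w)$ equals
$$\sum_{a\le d}\gamma_a\dot x_a=\sum_{a\le d}\gamma_aw_a .$$
Apply this to a basis of $P\cap\operatorname{im}Q$. The $\rho$ vectors $\gamma$ are linearly independent and $w$ is arbitrary, so we obtain a surjection $F^d\to(F/K)^\rho$ that factors through $L$. Hence $\operatorname{rank}L\ge\rho f$.

Since $f\ge1$, we conclude that $\rho\le e$. ∎

*Proof of Theorem 3.3.* Put $Q=\sum_ap_a^2-\sum_aq_a^2$. By Proposition 3.2, $Q\in I(p)$.

Regard $p$ as the injective linear map $\mathbb R^d\to F$ given by $c\mapsto\sum_ac_ap_a$, and regard $q$ as a linear map in the same way. Then $Q=pp^*-qq^*$ as a map $F^*\to F$. For $\xi\in\ker Q$ we have
$$p(p^*\xi)=q(q^*\xi)\qquad\text{and}\qquad\|p^*\xi\|^2-\|q^*\xi\|^2=\langle\xi,Q\xi\rangle=0 .$$
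So $p^*\xi\mapsto q^*\xi$ is a well-defined linear isometry $\iota$ from $Y=p^*(\ker Q)$ into $\mathbb R^d$. It satisfies $p(c)=q(\iota c)$ for all $c\in Y$.

A vector $c$ is orthogonal to $Y$ if and only if $p(c)$ is annihilated by $\ker Q$. Since $Q$ is symmetric, this means that $p(c)\in\operatorname{im}Q$. Proposition 6.2 therefore gives $\dim Y\ge d-e$.

If $e\ge d$ there is nothing to prove. Otherwise choose orthonormal vectors $c_{e+1},\dots,c_d\in Y$. Take $g\in\mathrm O(d)$ with these as its last rows, and $h\in\mathrm O(d)$ with $\iota c_{e+1},\dots,\iota c_d$ as its last rows. ∎

### 6.2 Folding a single coordinate

*Proof of Lemma 3.5.* Choose functions on $V$ representing $\alpha$ and $\beta$. Color an edge red if $\alpha$ takes the same value at its two ends, and blue otherwise. Since $\mu(\alpha\beta)=0$, the function $\beta$ takes the same value at the ends of each blue edge.

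Let $c_R$ and $c_B$ be the numbers of components of the red and blue spanning subgraphs. Both are at least 2, because $\alpha$ and $\beta$ are nonconstant.

Let $W_R\subseteq F$ consist of the functions that are constant on each red component, and define $W_B$ likewise. The rational subspace $W=W_R+W_B$ contains $\alpha$ and $\beta$. Its codimension is at least
$$(n-1)-(c_R-1)-(c_B-1)=n-c_R-c_B+1. \tag{3}$$

Form a bipartite multigraph $J$ whose nodes are the red and blue components. Each vertex of $G$ gives one edge of $J$, joining the two components that contain it. Adjacent vertices of $G$ give edges of $J$ with a common node. Hence $J$ is connected, and (3) is the dimension of its cycle space.

If every two edges of $J$ had a common node, then one node would meet all of them, because $J$ is bipartite. This would force $c_R=1$ or $c_B=1$. So $J$ has two disjoint edges. They correspond to nonadjacent vertices $s,t$ of $G$.

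By Menger's theorem, $G$ contains $d+1$ internally disjoint paths from $s$ to $t$. Contract the edges $s$ and $t$ of $J$. This produces two distinct nodes and does not change the dimension of the cycle space. The interior vertices of each path form a connected set of edges that meets both nodes. We obtain $d+1$ edge-disjoint paths between the two nodes, and hence $d$ independent cycles. So (3) is at least $d$. ∎

## 7 Proofs for Section 4: splitting results

In this section $n=|V(G)|$, and $F$ is the space of functions on $V(G)$ modulo constants. The hyperplane
$$F_0=\{x\in F:\ x(u)=x(v)\}$$
is the corresponding space for $H=G/uv$.

To *merge* a weighting of the edges of $G$, discard the weight of $uv$ and add the weights of any two edges that become equal in $H$. For $x,y\in F_0$, merging does not change $\Omega_\omega(x,y)$.

### 7.1 The excess grows by at most one

*Proof of Lemma 4.3.* Let $(H,p)$ be generic. Choose $\eta\in\mathbb R^d$ with coordinates algebraically independent over $\mathbb Q(p)$. Define a framework $(G,p^t)$ by
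$$p^t(v)=p(v_0),\qquad p^t(u)=p(v_0)+t\eta,$$
where $v_0$ is the identified vertex, and by $p^t=p$ at all other vertices. It is generic for rational $t\ne0$.

Let $R(t)$ be its rigidity matrix, with the row of $uv$ divided by $t$ if that edge is present. Then $R(t)$ extends continuously to $t=0$.

Consider the following vectors in the row space of $R(0)$:

- the difference of the rows $uc$ and $vc$, for each common neighbor $c$;
- the row $uv$, if that edge is present.

Each has a vector $\zeta$ in the columns of $u$, has $-\zeta$ in the columns of $v$, and is zero elsewhere. In the first case $\zeta=p(v_0)-p(c)$, and in the second $\zeta=\eta$. By hypothesis and genericity, these vectors $\zeta$ span $\mathbb R^d$. This has two consequences.

First, every vector in $\ker R(0)$ assigns the same velocity to $u$ and $v$, so it is a motion of $(H,p)$. Thus $\dim\ker R(0)=\binom{d+1}2$. The kernel of $R(t)$ contains the trivial motions, so $R(t)$ has constant rank near $t=0$. Its left kernel therefore varies continuously.

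Second, every stress $\omega$ of $(H,p)$ is obtained by merging a left null vector of $R(0)$. To see this, place each weight of $\omega$ on one corresponding edge of $G$. The resulting combination of rows vanishes outside the columns of $u$ and $v$, where its two values are opposite. We cancel it using the vectors listed above, which does not change the merged weighting.

It follows that there are stresses $\omega^t$ of $(G,p^t)$ whose merged weightings tend to $\omega$ as $t\to0$.

Now let $t\to0$ through nonzero rationals. The subspaces $K(p^t)\cap F_0$ have dimension at least $d+e(G)-1$. Along a subsequence they converge in a Grassmannian to a subspace $K_0\subseteq F_0$.

Let $x\in K_0$ be the limit of vectors $x^t\in K(p^t)\cap F_0$. For all $y\in F_0$ we have $\Omega_{\omega^t}(x^t,y)=0$, and this expression depends only on the merged weighting of $\omega^t$. In the limit, $\Omega_\omega(x,y)=0$. Since $\omega$ was arbitrary, $K_0$ lies in the contact space of $(H,p)$. Hence $d+e(G)-1\le d+e(H)$. ∎

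### 7.2 Rigidity at a coincident realization

*Proof of Theorem 4.4.* Write $G^\circ=G-uv$, and let $\mu$ be the map associated with $G^\circ$. Since $H$ has at least $d+2$ vertices, $F_0\ne P$.

A tuple $y=(y_1,\dots,y_d)\in F^d$ is an infinitesimal motion modulo translations if and only if $\mu(\sum_ap_ay_a)=0$. It is trivial if and only if $\sum_ap_ay_a=0$ in $\operatorname{Sym}^2F$. So motions modulo trivial motions correspond to elements of $\ker\mu\cap PF$.

Suppose that $(G^\circ,p)$ has a nontrivial motion $y$. Let $\nu$ be a unit vector orthogonal to the $d-1$ vectors $p(c)-p(v_0)$, $c\in C$. The edges $uc$ and $vc$ force $y(u)-y(v)$ to be a multiple of $\nu$. This multiple is nonzero, because $(H,p)$ is infinitesimally rigid. We normalize $y$ so that $y(u)-y(v)=\nu$. It also follows that
$$\ker\mu\cap PF=\mathbb R\,Q,\qquad Q=\sum_ap_ay_a. \tag{4}$$

By Setup 3.1, all of this remains true in a neighborhood of $p$ in $F_0^d$. On that neighborhood we may choose $\nu$ and $y$ smoothly, and we may assume by Theorem 2.2 that the contact space of $(H,p)$ equals $P$. Complete $\nu$ to a smooth orthonormal frame $c_1,\dots,c_{d-1},\nu$ of $\mathbb R^d$. Put
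$$x_a=\langle c_a,p\rangle,\qquad\ell=\langle\nu,p\rangle .$$
These functions form a basis of $P$.

**Step 1: the components of $y$ orthogonal to $\nu$ are affine.** Merging is injective on the stresses of $(G^\circ,p)$. Indeed, a stress that merges to zero is supported on the edges from $\{u,v\}$ to $C$, and equilibrium at $u$ makes it vanish. Compared with $H$, the graph $G^\circ$ has $d-1$ more edges, and by (4) its rigidity matrix has rank larger by $d-1$. The two stress spaces thus have equal dimension, so merging is a bijection between them.

Differentiate $\mu(\sum_ap_ay_a)=0$ in a direction $w\in F_0^d$. This gives $\mu(\sum_aw_ay_a)\in\mu(PF)$. Hence $\Omega_\omega(x,y_a)=0$ for every $a$, every $x\in F_0$ and every stress $\omega$ of $(G^\circ,p)$.

The functions $\langle c_a,y\rangle$ belong to $F_0$. They therefore lie in the contact space of $(H,p)$, which is $P$. This argument applies throughout the neighborhood. Since $Q=\sum_{a<d}x_a\langle c_a,y\rangle+\ell\langle\nu,y\rangle$, we can write
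$$Q=\ell z+\sum_{a,l<d}b_{al}\,x_ax_l. \tag{5}$$
Here $z$ and the symmetric matrix $(b_{al})$ are smooth in $p$. The function $z$ differs from $\langle\nu,y\rangle$ by an element of $P$, so $z(u)-z(v)=1$.

**Step 2: the matrix $(b_{al})$ vanishes.** Choose any $w'_1,\dots,w'_{d-1}\in F_0$. Differentiate (5) in the direction $w\in F_0^d$ determined by $\langle c_l,w\rangle=w'_l$ and $\langle\nu,w\rangle=0$. Then $\dot\ell\in P$ and $\dot x_l\equiv w'_l\pmod P$, and
$$\dot Q=\dot\ell z+\ell\dot z+\sum_{a,l}\dot b_{al}\,x_ax_l+2\sum_{a,l}b_{al}\,x_a\dot x_l .$$
This element lies in $PF$ and in $\ker\mu$. By (4) it is a multiple of $Q$.

Apply the natural map
$$PF\longrightarrow PF/PP\cong P\otimes(F/P)\longrightarrow(P/\mathbb R\ell)\otimes\big(F/(P+\mathbb Rz)\big).$$
It annihilates $Q$ and the first three terms of $\dot Q$. Hence $\sum_{a,l}b_{al}\,x_a\otimes w'_l=0$ in the target.

The $x_a$ form a basis of $P/\mathbb R\ell$. The $w'_l$ represent arbitrary elements of $F/(P+\mathbb Rz)\cong F_0/P$, which is nonzero. Therefore every $b_{al}$ is zero.

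**Step 3: a separating set.** We now have $\mu(\ell z)=0$. So on each edge of $G^\circ$, either $\ell$ or $z$ takes the same value at the two ends.

By genericity, $\ell$ can do so only when both ends lie in $C\cup\{u,v\}$. For any other edge, its edge vector and the vectors $p(c)-p(v_0)$, $c\in C$, are linearly independent.

The graph $H-(C\cup\{v_0\})$ is connected by Theorem 2.2, and it contains the nonempty sets $A$ and $B$. So $G^\circ$ has a path from $u$ to $v$ that avoids $C$. No edge of this path has both ends in $C\cup\{u,v\}$, so $z$ is constant along it. This contradicts $z(u)-z(v)=1$. ∎
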